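# Fusion Rules to All Orders and the Operator Algebra in Passive Scalar Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that the correlation functions of Kraichnan's passive scalar obey fusion rules to all orders. The result holds at zero diffusivity, in every dimension $d\ge2$ and for every velocity exponent $0<\xi<2$. When the points gather into any number of clusters, each correlation function has a uniform asymptotic expansion in universal homogeneous functions with smooth amplitudes. The exponents form a discrete set and are additive over the clusters. The amplitudes can be fused again, with universal coefficients, so that the rules close. One assumption of the conventional operator algebra is shown to be false in this model: the simultaneous fusion of two distant pairs does not factorize. For $\xi>1$ the non-factorizable term is found in closed form, together with the rest of the first correction to the two-pair fusion rule. This correction gives an exact form of a test for conformal symmetry proposed by Lebedev and L'vov.

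## Introduction

Fusion rules describe a correlation function when some of its points are much closer to each other than to the rest. They link structure functions to the statistics of dissipation, and they usually enter the theory of turbulence as a hypothesis. We first recall how much of this hypothesis has been justified.

The rules originate in the theory of critical phenomena [1]. Lebedev and L'vov [2] proposed an operator algebra for three-dimensional turbulence (see also [3]). In their scheme a product of fields at nearby points is expanded over an infinite set of local fields with anomalous dimensions. Products of these fields are expanded over the same set, and distant groups of points are fused independently. Their support for the scheme was a resummation of diagrams with an unknown kernel. L'vov and Procaccia [4] later obtained the leading terms from assumptions of scale invariance and universality.

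More is known for Kraichnan's model [5], where anomalous scaling was traced to zero modes of closed equations [6–8]. The coalescence of one or two pairs was treated by formal iteration in Refs. [6,7,9]. Larger groups were treated by expansion in $\xi$ [10,11]. Bernard, Gawędzki and Kupiainen [12] used the Mellin transform to describe the collapse of all the points at once. Rigorous work has given existence and bounds for the correlation functions [13,14], and sharp results on dissipation and regularity [15]. Anomalous exponents have recently been established for a different, steady model with a small parameter [16]. We know of no proof of a complete fusion expansion in any of these settings.

In this paper we give such a proof for Kraichnan's model, with no small parameter. We establish the expansion over local fields (Theorem 1) and its closure (Theorem 2). We disprove the independent fusion of distant groups and compute what replaces it (Theorem 3). Nothing is claimed for the Navier–Stokes equation.

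Section I defines the model. Section II gives a qualitative picture, which is not used in the proofs. Section III analyzes the equations near coinciding points, and Section IV contains the three theorems. Their range of validity is discussed in the Conclusion.

## I. Scaling in Passive Scalar Turbulence

### A. Correlation functions at zero diffusivity

The scalar obeys $\partial_t\theta+v\cdot\nabla\theta=\kappa\nabla^2\theta+f$ in $\mathbb R^d$. The fields $v$ and $f$ are independent, homogeneous, Gaussian and white in time. The velocity difference across a separation $z$ has spatial covariance $2D(z)$, where

$$D_{ab}(z)=\frac{|z|^\xi}{d-1}\big[(d-1+\xi)\delta_{ab}-\xi\hat z_a\hat z_b\big],\qquad \partial_aD_{ab}=0. \tag{1.1}$$

The covariance $\chi$ of the forcing is smooth and compactly supported, with $\chi(0)=2\bar\varepsilon>0$. We put $\gamma=2-\xi$ and $\mathbb N=\{0,1,\dots\}$. The letter $c$ denotes positive constants.

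At $\kappa=0$ the stationary equations for $C_N=\langle\theta(x_1)\cdots\theta(x_N)\rangle$ are

$$-M_NC_N=J_N,\qquad M_N=-\sum_{i<j}D_{ab}(x_i-x_j)\partial_{ia}\partial_{jb},\qquad J_N=\sum_{i<j}\chi(x_i-x_j)C_{N-2}, \tag{1.2}$$

with $x_i,x_j$ omitted from $C_{N-2}$. By a *solution* we mean translation-invariant functions $C_0,C_2,\dots,C_N$ that are locally Hölder continuous with exponent $\gamma/2$ and satisfy (1.2) at distinct points.

The limit $\kappa\to0$ provides a solution. For $\kappa>0$, $C_N$ is the time integral of the Markov semigroup generated by $M_N+\kappa\sum_i\partial_i^2$, applied to $J_N$ [17]. On functions of one separation this semigroup reduces to that of two particles. For a radial function $g$ its time integral is

$$\int_r^\infty\frac{ds}{s^{d-1}(s^\xi+2\kappa)}\int_0^s g(t)\,t^{d-1}dt. \tag{1.3}$$

Taking $g\ge|\chi|$ gives $\sup|C_N|\le c\sup|C_{N-2}|$, uniformly in $\kappa$.

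The same formula bounds the spherical mean of $S_2(z)=\langle[\theta(z)-\theta(0)]^2\rangle$ by $4\bar\varepsilon|z|^\gamma/(\gamma d)$. Since $S_2^{1/2}$ is subadditive, $S_2\le c|z|^\gamma$. The Schwarz inequality then makes each $C_N$ uniformly Hölder continuous. A subsequence therefore converges to a solution, which we call a *stationary state*. Inequalities between moments survive this limit.

### B. Zero modes and clusters

On translation-invariant functions $M_n$ is the divergence-form operator associated with

$$Q(p)=-\tfrac12\sum_{i,j}p_i\cdot D(x_i-x_j)p_j=c\int\Big|\Pi_k\sum_jp_je^{ik\cdot x_j}\Big|^2\frac{dk}{|k|^{d+\xi}},\qquad \sum_ip_i=0. \tag{1.4}$$

Here $\Pi_k$ projects orthogonally to $k$. We call $\int Q(\partial u)$ the *energy* of $u$.

A function is called *homogeneous of degree* $\sigma\in\mathbb C$ if it is a finite sum of terms $|y|^\sigma(\ln|y|)^k\phi_k(\hat y)$. Thus logarithms are allowed. A *zero mode* is a homogeneous weak solution of $M_nu=0$ with locally finite energy.

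Let $\Sigma_n$ be the set of degrees of zero modes, with $\Sigma_1=\{0\}$. A zero mode remains one when a point is added, so $\Sigma_{n-1}\subset\Sigma_n$. For a pair and a spherical harmonic $Y_\ell$,

$$M_2(r^sY_\ell)=p_\ell(s)\,r^{s-\gamma}Y_\ell,\qquad p_\ell(s)=s(s+d-\gamma)-\frac{d-1+\xi}{d-1}\,\ell(\ell+d-2). \tag{1.5}$$

Hence $\Sigma_2$ consists of the larger roots $s_\ell$ of the $p_\ell$. One has $s_0=0$, $s_1=1$, and $s_\ell>\ell$ for $\ell\ge2$. This infinite family of anomalous exponents is known from Ref. [9].

Now divide the $N$ points into clusters of sizes $n_1,\dots,n_m$, at least one of which exceeds 1. Clusters of size 1 are *spectators*. In cluster $k$ write $x_i=X_k+y_i$, where $X_k$ is its center of mass. The collection $y$ ranges over a space $V$ of dimension $\nu=(N-m)d$. We write

$$\mathcal M=\sum_kM_{n_k},\qquad \beta_0=\frac{\gamma-\nu}{2}<0,\qquad \delta=\min\Big(1,\min_{k\ne l}|X_k-X_l|\Big).$$

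The quadratic form of $\mathcal M$, which is the sum of the forms $Q$ of the clusters, is denoted by $A$.

## II. Small Eddies in a Common Strain

A cluster of size $r$ forgets its shape in a time of order $r^\gamma$. Its surroundings at distance $R$ change in a time of order $R^\gamma$. To a first approximation the correlation function is therefore a zero mode in the internal variables, with an amplitude set by the surroundings. Spatial variation of the surroundings gives corrections in powers of $r/R$. Their evolution and their strain give powers of $(r/R)^\gamma$.

Two distant clusters, however, are stretched by the same eddies of size $R$. Each cluster accumulates this strain over its own memory time. Because the strain is white in time, the covariance of the two deformations is proportional to the overlap of the two time intervals, roughly $\min(r^\gamma,r'^\gamma)/R^\gamma$. A minimum is not a finite sum of products. We should thus expect a joint expansion to exist but not to factorize.

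## III. Analysis near Coinciding Points

### A. Energy estimates

The operators $M_n$ degenerate whenever two points coincide. The following inequality controls all such degenerations. For arbitrary vectors $b_i$,

$$\Big|\sum_ip_i\cdot b_i\Big|\le c\,Q(p)^{1/2}\max_{i\ne j}\frac{|b_i-b_j|}{|x_i-x_j|^{\xi/2}}. \tag{3.1}$$

Related lower bounds on $Q$ appear in Refs. [13,14].

To prove it, let a subset $I$ of the points be at distance $h$ from the others. Cover $I$ by balls of radius $\rho=5^{-n}h$ centered at its points. Whenever two centers are within $4\rho$, discard one and multiply $\rho$ by 5. At the end $\rho$ is comparable to $h$, and the doubled balls are disjoint and contain no point outside $I$.

In each doubled ball place a rescaled copy of a smooth, compactly supported, divergence-free field that equals a given unit vector on the inner ball. Their sum $w$ satisfies $\int|\hat w|^2|k|^{d+\xi}dk\le ch^{-\xi}$. By (1.4) and the Schwarz inequality,

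$$\Big|\sum_{i\in I}p_i\Big|\le ch^{-\xi/2}Q(p)^{1/2}.$$

Now take a minimal spanning tree of the points. Removing an edge $(i,j)$ leaves a component $I\ni i$ at distance exactly $|x_i-x_j|$ from its complement. The sum in (3.1) equals the sum over edges of $(b_i-b_j)\cdot\sum_{l\in I}p_l$. This proves (3.1).

In particular, $M_n$ is elliptic at distinct points. For a covector $q$ on $V$ and a multi-index $\alpha\ne0$, summation over one cluster gives

$$\Big|\sum_iy_i^\alpha q_i\Big|\le c|\alpha|\,|y|^{|\alpha|-\xi/2}A(q)^{1/2}. \tag{3.2}$$

Two further facts follow because $M_n$ acts as $M_2$ on functions of one separation.

First, a cutoff at $|x_i-x_j|\sim h$ has local energy $O(h^{d-\gamma})$, which tends to zero. By truncation, smooth functions vanishing near coincidences are therefore dense in the energy norm. Also, a locally bounded function that solves the equation at distinct points, with a locally bounded source, has locally finite energy and is a weak solution everywhere. To see this, test the equation with the function times the squared cutoffs.

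Second, let $s=(d-\gamma)/2$. By (1.5), $w=|x_i-x_j|^{-s}$ satisfies $-M_nw=s^2|x_i-x_j|^{-\gamma}w$. Expanding $\int w^2Q(\partial(u/w))\ge0$ gives the Hardy inequality

$$s^2\int\frac{|u|^2}{|x_i-x_j|^{\gamma}}\le\int Q(\partial u). \tag{3.3}$$

Both facts hold for $\mathcal M$ as well, with $i,j$ in the same cluster.

### B. Anomalous dimensions

We adapt the Mellin method for conical singularities [18]. Define spaces $E_\beta$ of functions on $V$ by

$$\|u\|_{E_\beta}^2=\int_V|y|^{2(\beta_0-\beta)}[u]^2dy,\qquad [u]^2=A(\nabla u)+|y|^{-\gamma}|u|^2.$$

Near the origin, $|y|^\sigma$ belongs to $E_\beta$ exactly when $\operatorname{Re}\sigma>\beta$. Let $F_\beta$ be the dual of $E_{2\beta_0-\beta}$. Then $\mathcal M:E_\beta\to F_\beta$ is bounded.

On the unit sphere $S$ of $V$, let $H$ be the space with squared norm $\int_S(A(\nabla_S\phi)+|\phi|^2)$. It is compactly embedded in $L^2(S)$. Indeed, Rellich's theorem applies away from coincidences, and (3.3) bounds the squared $L^2$ norm within distance $h$ of them by $ch^\gamma\|\phi\|_H^2$.

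Write $-\mathcal M(|y|^\sigma\phi)=|y|^{\sigma-\gamma}L(\sigma)\phi$. In terms of the bilinear form of $A$, the operator $L(\sigma):H\to H^*$ is

$$\langle L(\sigma)\phi,\psi\rangle=\int_SA\big(\sigma\phi\hat y+\nabla_S\phi,\ (2\beta_0-\sigma)\psi\hat y+\nabla_S\psi\big). \tag{3.4}$$

By (3.2) with $|\alpha|=1$, the form $A$ controls the radial component of a covector. Hence, for $\sigma=\beta+i\tau$ with $\beta$ bounded,

$$\operatorname{Re}\langle L(\sigma)\phi,\bar\phi\rangle\ge c^{-1}\big(\|\phi\|_H^2+\tau^2\|\phi\|_{L^2}^2\big)-c\|\phi\|_{L^2}^2. \tag{3.5}$$

Thus $L(\sigma)$ is invertible for large $|\tau|$, and the differences $L(\sigma)-L(\sigma')$ are compact. By the analytic Fredholm theorem, $L^{-1}$ is meromorphic with principal parts of finite rank. It has finitely many poles in each vertical strip. None lies on $\operatorname{Re}\sigma=\beta_0$, where (3.4) with $\psi=\bar\phi$ is strictly positive.

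The Mellin transform turns the squared $E_\beta$ norm into an equivalent of the integral over $\tau$ of the bracket in (3.5). This gives four properties.

1. If the line $\operatorname{Re}\sigma=\beta$ contains no pole, $\mathcal M:E_\beta\to F_\beta$ is an isomorphism.
2. Let $\beta>\beta_0$ be such a value and $f\in F_{\beta_0}\cap F_\beta$. The two solutions of $\mathcal Mu=f$ differ by a sum of zero modes with $\beta_0<\operatorname{Re}\sigma<\beta$, which depends continuously on $f$. These are the residues crossed when the contour is shifted.
3. A homogeneous source of degree $\sigma-\gamma$, with angular parts in $H^*$, admits a homogeneous solution of degree $\sigma$. For the source $|y|^{\sigma-\gamma}(\ln|y|)^kg$, take $-k!\operatorname{Res}_{z=\sigma}|y|^zL(z)^{-1}g/(z-\sigma)^{k+1}$.
4. The weak solutions of $\mathcal Mu=0$ on $V$ for which $\int_{|y|<\rho}[u]^2$ grows at most as a given power of $\rho$ form a finite-dimensional space of sums of zero modes. To see this, apply property 2 to $\eta u$ and $(\eta-1)u$, where $\eta$ is a cutoff equal to 1 near the origin.

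In particular, only finitely many independent zero modes have $\operatorname{Re}\sigma$ below any given bound.

### C. Additivity over clusters

We next show that the degrees of the zero modes of $\mathcal M$ lie in $\Sigma_{n_1}+\dots+\Sigma_{n_m}+\gamma\mathbb N$.

Give cluster $k$ the weight $w_k=(1+|y^{(k)}|^2)^{-s}$. Let $Z$ be the space of weak solutions of $\mathcal Mu=0$ with

$$\int\big(A(\nabla u)+|u|^2\big)\prod_kw_k<\infty.$$

It is finite-dimensional by property 4, and it contains any given zero mode if $s$ is large.

Since $Q(\nabla\ln w_k)$ is bounded, $z-M_{n_k}$ is coercive in the weighted energy space for large $z$. Its inverse acts only on $y^{(k)}$ and commutes with $\mathcal M$. It therefore maps $Z$ injectively into itself, and hence onto itself. So $M_{n_k}$ preserves $Z$. Since it lowers degrees by $\gamma$, it is nilpotent there.

It follows that $Z\subset\bigotimes_k\ker M_{n_k}^p$ for some $p$, with the kernels taken in the weighted spaces. Each kernel is finite-dimensional by property 4 and invariant under dilations, so it is spanned by homogeneous functions. The last nonzero image of such a function under powers of $M_{n_k}$ is a zero mode. Its own degree is thus in $\Sigma_{n_k}+\gamma\mathbb N$, as required.

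These factors are the slow modes of Ref. [12]. For a pair they are $r^{s_\ell+i\gamma}Y_\ell$ with $i\in\mathbb N$.

### D. Coupling to the centers

In (1.4) put $p_i=q_i+P_k/n_k$, where $q$ is conjugate to $y$ and $P$ to $X$. Expand $D(X_k-X_l+y_i-y_j)$ for $k\ne l$ in its Taylor series, which converges for $|y|\le\delta/c$.

The $q_i$ sum to zero in each cluster, so they enter these series only through the sums (3.2). Inside a cluster we use (3.1) and the fact that $D$ has $\xi/2$-Hölder constant at most $c|y|^{\xi/2}$ there. The terms of $Q-A$ then have the following bounds, up to constants, with $j\in\mathbb N$.

| Terms | Bound | Order $\omega$ |
|---|---|---|
| same cluster, $qP$ | $\lvert y\rvert^{\xi/2}A^{1/2}\lvert P\rvert$ | $1$ |
| same cluster, $PP$ | $\lvert y\rvert^{\xi}\lvert P\rvert^2$ | $2$ |
| different clusters, $qq$ | $\lvert y\rvert^{\gamma+j}A$ | $\gamma+j$ |
| different clusters, $qP$ | $\lvert y\rvert^{\gamma/2+j}A^{1/2}\lvert P\rvert$ | $\gamma+j$ |
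| different clusters, $PP$ | $\lvert y\rvert^{j}\lvert P\rvert^2$ | $\gamma+j$ |

The same bounds hold for $X$-derivatives and for tails of the Taylor series. Consequently

$$M_N=\mathcal M+\sum_\omega T_\omega,\qquad \omega\ge\min(1,\gamma). \tag{3.6}$$

Each $T_\omega$ is a finite sum of products of a differential operator in $X$ and an operator in $y$ of degree $\omega-\gamma$. The operators in $y$ come from a finite list that does not depend on the number of spectators, and they map $E_\beta$ to $F_{\beta+\omega}$. For small $|y|$, the tail of (3.6) starting at order $\omega$ has the same mapping property.

The $PP$ term with $j=0$ is the form $Q$ of the centers, which is at least $\delta^\xi|P|^2/c$. For $|y|$ below a suitable power of $\delta/c$, the full form $Q$ is therefore comparable to $A(q)+|P|^2$. Its $X$-derivatives are bounded by multiples of the same expression.

The usual energy estimate for difference quotients in $X$ now applies. It shows that all $\partial_X^\alpha C_N$ have locally finite energy, provided that all $\partial_X^\alpha J_N$ are locally square integrable. The latter holds by induction on $N$. By (3.3) and Sobolev embedding in $X$,

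$$\eta(y)\,C_N(X+y)\ \text{ is a smooth function of }X\text{ with values in }E_{\beta_0}, \tag{3.7}$$

where $\eta$ is a cutoff to this neighborhood of $y=0$.

## IV. Fusion Rules and Operator Algebra

### A. Expansion over local fields

Put

$$\Lambda=\Sigma_{n_1}+\dots+\Sigma_{n_m}+\gamma\mathbb N+\mathbb N.$$

Only finitely many elements of $\Lambda$ have real part below any given bound.

**Theorem 1.** *There are linearly independent, continuous, homogeneous functions $u_j$ on $V$, with degrees $\sigma_j\in\Lambda$ and finitely many with $\operatorname{Re}\sigma_j$ below any bound, such that for every solution and every $\beta>0$*

$$\Big|C_N(X+y)-\sum_{\operatorname{Re}\sigma_j\le\beta}u_j(y)\,G_j(X)\Big|\le c\,\delta^{-c}|y|^\beta \tag{4.1}$$

*for $|y|\le1$ and distinct centers in a bounded set. The $u_j$ depend only on $d$, $\xi$ and the sizes $n_k\ge2$. The amplitudes $G_j$ are smooth, and they and their derivatives are $O(\delta^{-c})$. The constants depend on the solution only through local Hölder norms of $C_0,\dots,C_N$ and local bounds on derivatives of $\chi$.*

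The estimate includes coinciding points inside a cluster, so it covers powers of scalar differences. For one cluster among spectators it defines local fields $O_j$ through $G_j=\langle O_j(X_1)\theta(X_2)\cdots\rangle$, and it reads

$$\theta(x+y_1)\cdots\theta(x+y_n)\sim\sum_ju_j(y)\,O_j(x).$$

Secondary exponents are shifted by multiples of $\gamma$ as well as by the integers considered in Ref. [2].

*Proof. Step 1: the universal functions.* Define spaces $U_\sigma$ by recursion on $\operatorname{Re}\sigma>\beta_0$, both for the given clusters and for those obtained by deleting points. A homogeneous function $u$ of degree $\sigma$ and locally finite energy belongs to $U_\sigma$ if $\mathcal Mu$ is a linear combination of

- the $y$-factors of $T_\omega$ applied to elements of $U_{\sigma-\omega}$;
- homogeneous polynomials of degree $j$ times elements of $U_{\sigma-\gamma-j}$, for clusters with at most two points deleted.

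If only spectators remain, we take just the constants. By Sections III B and III C, each $U_\sigma$ is finite-dimensional and vanishes unless $\sigma\in\Lambda$.

*Step 2: expansion in the energy norm.* We claim that for every $\beta>\beta_0$ outside $\operatorname{Re}\Lambda$,

$$\eta\Big(C_N-\sum_{\operatorname{Re}\sigma<\beta}C^{(\sigma)}\Big)\in E_\beta,\qquad C^{(\sigma)}(X,\cdot)\in U_\sigma, \tag{4.2}$$

with smooth dependence on $X$. Assume this for $C_{N-2}$.

After two points are deleted, the new internal variables and the displacements of the deleted points give linear coordinates on $V$. The new centers differ from the old ones by linear functions of those displacements. Expand $\chi$ and the amplitudes of $C_{N-2}$ by Taylor's formula. This expands $J_N$ in terms of the second kind in Step 1. By Fubini's theorem, the remainder and its $X$-derivatives have mean square over $|y|<\lambda$ bounded by as high a power of $\lambda$ as we wish.

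For $\beta=\beta_0$, statement (4.2) with an empty sum is (3.7). Suppose it holds for $\beta$, and take $\beta'\notin\operatorname{Re}\Lambda$ with $\beta<\beta'<\beta+\min(1,\gamma)$. Insert (4.2) into the right side of $\mathcal MC_N=-\sum T_\omega C_N-J_N$. This gives

$$\mathcal M(\eta C_N)=\eta\sum_{\operatorname{Re}\sigma<\beta'}f_\sigma+g,$$

where $f_\sigma$ is a source of degree $\sigma-\gamma$ allowed in Step 1, and $g\in F_{\beta'}$ has bounded support. Terms containing derivatives of $\eta$ vanish near the origin and are included in $g$.

Solve $\mathcal Mv_\sigma=f_\sigma$ by property 3. The function $\eta(C_N-\sum v_\sigma)$ is in $E_{\beta_0}$, and its image under $\mathcal M$ is in $F_{\beta_0}\cap F_{\beta'}$. By property 2 it is a sum of zero modes and an element of $E_{\beta'}$. This is (4.2) for $\beta'$. The solution operators used are bounded, linear and independent of $X$, so smoothness in $X$ is preserved.

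Any $\beta$ is reached in finitely many steps. The cutoffs, coefficient bounds and ellipticity constants involve only powers of $\delta$, and so do the resulting constants.

*Step 3: passage to a stronger norm.* We use the following statement here and in Theorem 2.

**Lemma.** *Let $B_2\subset B_1\subset B_0$ be continuously embedded Banach spaces with $\|f\|_1\le c\|f\|_0^\vartheta\|f\|_2^{1-\vartheta}$, where $0<\vartheta<1$. Let $\|F(\lambda)\|_2\le c\lambda^{-s}$ for some $s\ge0$. If $F$ has an expansion to all orders in terms $\lambda^\sigma(\ln\lambda)^k$ in $B_0$ as $\lambda\to0$, then its coefficients lie in $B_1$ and the expansion holds in $B_1$.*

Let $S$ be the partial sum with $\operatorname{Re}\sigma\le\beta$, and let $S_b$ be its part with $\operatorname{Re}\sigma<b$, where $1<b<\beta$. The functions $t^\sigma(\ln t)^k$ are linearly independent on $[\frac12,1]$. Hence there are fixed points $t_i$ in this interval such that

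$$S_b(\lambda)=\sum_ih_i(\lambda/\mu)\,S(t_i\mu),\qquad |h_i(t)|\le ct^b\quad(t\ge1).$$

For $\mu\le\lambda$ let $g_\mu$ be the same combination with $F$ in place of $S$. Then

$$\|g_\mu-S_b(\lambda)\|_0\le c\mu^{\beta-b},\qquad \|g_\mu\|_2\le c\mu^{-b-s}.$$

Interpolation gives $\|g_\mu-g_{\mu/2}\|_1\le c\mu^{\vartheta\beta-b-s}$, which is at most $c\mu^b$ if $\beta$ is large. Summing over $\mu=2^{-i}\lambda$ shows that $S_b(\lambda)\in B_1$ and $\|S_b(\lambda)-g_\lambda\|_1\le c\lambda^b$.

Next, $F(\lambda)-g_\lambda$ is $O(\lambda^{b-1})$ in $B_0$ and $O(\lambda^{-s})$ in $B_2$. Therefore $\|F-S_b\|_1\le c\lambda^{\vartheta(b-1)-s}$. Since $b$ is arbitrary, the lemma follows.

Apply it to $F(\lambda)=C_N(X+\lambda\,\cdot)$, with the spaces $L^2$, $C^0$ and $C^{\gamma/2}$ on the unit ball of $V$. Step 2 supplies the expansion in $L^2$. The terms $C^{(\sigma)}$ are therefore continuous, and the remainder is uniform.

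Finally, choose the $u_j$ of degree $\sigma$ as a basis of the span of all terms $C^{(\sigma)}(X,\cdot)$ that occur, for any solution, any smooth $\chi$ and any number of spectators. This span lies in $U_\sigma$, which proves (4.1). It is also invariant under dilations, because a dilated solution is a solution with a rescaled $\chi$. ∎

### B. Closure of the algebra

Let the clusters themselves be grouped into larger clusters, whose quantities carry primes in this subsection. Write $X=X'+w$, so that $y'=w+y$. Assume that the centers $X'$ are distinct, and that the components of $w$ are distinct within each large cluster.

**Theorem 2.** *Each $u'_l$ has an expansion $u'_l(w+y)\sim\sum_jc_{jl}(w)u_j(y)$ as $y\to0$. The universal coefficient $c_{jl}$ is homogeneous of degree $\sigma'_l-\sigma_j$. For every solution, to all orders as $\lambda\to0$,*

$$G_j(X'+\lambda w)\sim\sum_lc_{jl}(\lambda w)\,G'_l(X'). \tag{4.3}$$

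Thus the fusion of composite fields produces only the fields already obtained by fusing $\theta$.

*Proof.* Take $0<b<b'$ with no $\operatorname{Re}\sigma_j$ in $[b,b']$. Let $\mathcal P_b$ be the space of functions $f=S+g$ on the unit ball of $V$, where $S=\sum_{\operatorname{Re}\sigma_j<b}a_ju_j$, with the norm

$$\|f\|_{\mathcal P_b}=\sum|a_j|+\sup|y|^{-b}|g|.$$

We first show that

$$\|f\|_{\mathcal P_b}\le c\,\|f\|_\infty^{1-b/b'}\|f\|_{\mathcal P_{b'}}^{b/b'}. \tag{4.4}$$

Normalize $\|f\|_{\mathcal P_{b'}}=1$. It suffices to treat $\|f\|_\infty=\mu^{b'}$ with $\mu\le1$. On $|y|\le\mu$ we have $|S|\le2\mu^{b'}$. Since $S$ lies in a finite-dimensional dilation-invariant space whose degrees have real parts below $b$, it follows that

$$|S(y)|\le c\mu^{b'-b}|y|^b\quad(|y|\ge\mu),\qquad \sum|a_j|\le c\mu^{b'-b}.$$

Now use $|g|\le|y|^{b'}$ for $|y|\le\mu$, and $|g|\le|f|+|S|$ otherwise. This proves (4.4).

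Consider $F(\lambda)(y)=C_N(X'+\lambda w+\lambda y)$. By Theorem 1 for the large clusters, it has a complete expansion in the supremum norm. By Theorem 1 for the small clusters, with $\delta\ge\lambda/c$, its $\mathcal P_{b'}$ norm is $O(\lambda^{-c})$. The lemma shows that the expansion holds in $\mathcal P_b$.

In particular its terms belong to $\mathcal P_b$. These terms span the functions $u'_l(w+\cdot)$, which therefore have the stated expansions. Dilating $w$ and $y$ together gives the degree of $c_{jl}$. Taking the coefficient of $u_j(\lambda y)$ in the expansion of $F$ costs only a fixed power of $\lambda$ and gives (4.3). ∎

### C. Fusion of two pairs

Consider a stationary state with isotropic forcing. Put $x_{1,2}=R\pm y/2$ and $x_{3,4}=\pm y'/2$, with $r=|y|$ and $r'=|y'|$. Define

$$W=\big\langle(\theta_1-\theta_2)^2(\theta_3-\theta_4)^2\big\rangle,\qquad \mathcal K=\Big(\frac{\gamma d}{4}\Big)^2\frac{W}{(rr')^\gamma}.$$

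Thus $\mathcal K$ is the correlation function of the point-split dissipation $\varepsilon_y=\gamma d(\theta_1-\theta_2)^2/(4r^\gamma)$. By (1.3), the mean of $\varepsilon_y$ tends to $\bar\varepsilon$.

We need two angular functions,

$$P(t)=\frac{dt^2-1}{d-1},\qquad \Xi=\hat y_a\hat y_c\,\hat y'_b\hat y'_e\,\partial_c\partial_eD_{ab}(R),$$

and, with $\alpha=s_2/\gamma$, a radial one,

$$\Phi(a,b)=\int_0^\infty\psi\Big(\frac a\tau\Big)\psi\Big(\frac b\tau\Big)d\tau,\qquad \psi(z)=\int_0^z\frac{t^{\alpha-2}e^{-t}}{\Gamma(\alpha-1)}\Big(1-\frac tz\Big)^{\alpha+d/\gamma}dt. \tag{4.5}$$

For $\xi>1$ we have $\alpha>2$. Since $\psi(z)$ is comparable to $\min(1,z^{\alpha-1})$, the function $\Phi(a,b)$ is then comparable to $\min(a,b)$.

**Theorem 3.** *Let $r,r'\to0$ at fixed $r/r'$ and fixed $R\ne0$.*

*(a) For $0<\xi<2$, $\mathcal K$ tends to a smooth function $K(|R|)\ge0$ that does not depend on $r/r'$ or on the directions. Moreover, $\limsup_{R\to0}K\ge\bar\varepsilon^2$.*

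*(b) For $1<\xi<2$,*

$$\begin{aligned}\mathcal K={}&K-\frac{M_2K}{4\gamma(d+\gamma)}\,(r^\gamma+r'^\gamma)-\frac{\gamma\xi|R|^{\xi-1}K'}{p_2(2\gamma)}\Big[r^\gamma P(\hat y\cdot\hat R)+r'^\gamma P(\hat y'\cdot\hat R)\Big]\\&+K\,\Xi\,\Phi(r^\gamma,r'^\gamma)+o(r^\gamma).\end{aligned} \tag{4.6}$$

*(c) For $0<\xi<2$, wherever $K\ne0$, the term of degree $3\gamma$ in $C_4$ is not a finite sum of products $\phi(y)\phi'(y')$.*

The coupling $\Xi$ is contained in Eq. (2.6b) of Chertkov et al. [7]. Those authors also studied the regime of two distant pairs and used time integrals of products of pair propagators. To our knowledge the closed relation (4.6) and statement (c) are new.

*The recursion.* Put $a=r^\gamma$ and $b=r'^\gamma$. Let $\nabla,\nabla',\partial$ act on $y,y',R$. Both $M_4$ and $C_4$ are even in $y$ and in $y'$. The only orders in (3.6) are then $2$ and $\gamma+2\mathbb N$. Direct expansion of (1.2) gives

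$$T_2=-\tfrac14[D_{ab}(y)+D_{ab}(y')]\partial_a\partial_b,$$

$$T_\gamma=D_{ab}\partial_a\partial_b+(\partial_cD_{ab})(y_c\nabla_a+y'_c\nabla'_a)\partial_b+(\partial_c\partial_eD_{ab})\,y_cy'_e\nabla_a\nabla'_b,$$

where $D=D(R)$ in the last line. Comparing degrees in (1.2), we obtain

$$\mathcal MC^{(\sigma)}=-\sum_\omega T_\omega C^{(\sigma-\omega)}-J_4^{(\sigma-\gamma)}. \tag{4.7}$$

By (1.3), the source has only degrees in $2\mathbb N$ and $\gamma+2\mathbb N$.

Call a term *split* if it is the sum of a function of $y$ and a function of $y'$, each containing finitely many harmonics. The operator $T_\gamma$ preserves split terms, and a split source has a split solution.

By Section III C, an even zero mode of degree below $2+\gamma$ is split up to monomials $a^ib^j$. None has degree in $(0,\gamma)$, so $C_4$ has no terms of such degrees. The term $C^{(\gamma)}$ is a combination of $a$ and $b$.

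For $\sigma<2+\gamma$, the right side of (4.7) is therefore $-T_\gamma C^{(\sigma-\gamma)}$ plus a split term. By induction, all terms in this range are split except those of degrees $2\gamma,3\gamma,\dots$. In particular,

$$C^{(2\gamma)}=k(|R|)\,ab+\text{split}.$$

From (1.1) one finds $\hat y_a\hat y_c\hat R_b\,\partial_cD_{ab}=\xi|R|^{\xi-1}P(\hat y\cdot\hat R)$. Hence

$$T_\gamma(k\,ab)=ab\Big\{M_2k+\gamma\xi|R|^{\xi-1}k'\big[P(\hat y\cdot\hat R)+P(\hat y'\cdot\hat R)\big]+\gamma^2k\,\Xi\Big\}. \tag{4.8}$$

By incompressibility, $\Xi$ is a pure second harmonic in each of $\hat y$ and $\hat y'$.

To pass from $C_4$ to $W$, let $\Delta$ subtract the value at $y=0$, and let $\Delta'$ subtract the value at $y'=0$. Replacing $\theta_1\theta_2$ by $(\theta_1-\theta_2)^2$ amounts to applying $-2\Delta$ and adding a second difference of $C_4(0,y',R)$ in $R$, with step $y/2$. That difference gains a factor $r^2$ on smooth amplitudes. By Theorem 1,

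$$W=4\Delta\Delta'C_4+O(r^s)\qquad\text{for every }s<2+\gamma. \tag{4.9}$$

The operator $\Delta\Delta'$ annihilates split terms.

*Proof of (a).* Equation (4.9) gives the limit, with $K=(\gamma d)^2k/4$. For the lower bound we need an integrable majorant of $\mathcal K$.

Let all points lie within a distance of order $\rho\le1$. Moving $x_1$ to $x_0$ changes $C_4$ by

$$\Big\langle(\theta_0-\theta_1)\Big[\theta_2\theta_3\theta_4-\tfrac14\big(\theta_0^3+\theta_0^2\theta_1+\theta_0\theta_1^2+\theta_1^3\big)\Big]\Big\rangle,$$

because $\langle\theta_0^4\rangle=\langle\theta_1^4\rangle$. The square bracket is a sum of differences times quadratic monomials. All moments are bounded, so Hölder's inequality makes its root mean square $O(\rho^{s-\gamma/2})$ for any $s\in(\gamma/2,\gamma)$.

It follows that

$$\tilde C_4=\rho^{-s}[C_4(\rho\,\cdot)-C_4(0)],\qquad \tilde C_2=\rho^{\gamma-s}C_2(\rho\,\cdot),\qquad \tilde C_0=\rho^{2\gamma-s}$$

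form a solution with forcing $\chi(\rho\,\cdot)$, whose local Hölder norms are bounded uniformly in $\rho$.

Set $y=y'$. If $r\le|R|\le1$, apply (4.9) to this solution with $\rho=|R|$. If $|R|<r\le1$, use its boundedness with $\rho=r$. In both cases

$$0\le\mathcal K\le c|R|^{s-2\gamma}.$$

Since $\gamma<d$, this majorant is integrable when $s$ is close to $\gamma$. Dominated convergence in the inequality $\langle(\int\varphi\varepsilon_y)^2\rangle\ge\langle\int\varphi\varepsilon_y\rangle^2$ now gives

$$\iint\varphi(x)\varphi(x')K(|x-x'|)\,dx\,dx'\ge\bar\varepsilon^2\Big(\int\varphi\Big)^2.$$

Taking $\varphi\ge0$ with arbitrarily small support proves (a).

*Proof of (b).* Here $3\gamma<2+\gamma$, so up to split terms we must invert $-\mathcal M$ on (4.8). By (1.5), the terms without $\Xi$ are solved by multiples of $a^2b$ and $ab^2$ with the same angular factors. The denominators are $p_0(2\gamma)=2\gamma(d+\gamma)$ and $p_2(2\gamma)<0$. The isotropic term is shared equally between the two pairs.

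On second harmonics, $M_2$ sends $a^n$ to $\gamma^2(n-\alpha)(n+\alpha+d/\gamma-1)a^{n-1}$. By Euler's integral,

$$\psi(z)\propto z^{\alpha-1}\,{}_1F_1(\alpha-1;\,2\alpha+d/\gamma;\,-z).$$

Comparing power series shows that $g_\tau(a)=a\psi(a/\tau)$ solves $\gamma^2\partial_\tau g=M_2g$ in this sector. Also $g_0=a$ and $g_\infty=0$. Therefore

$$\mathcal M(ab\,\Phi\,\Xi)=\gamma^2\,\Xi\int_0^\infty\partial_\tau\big[g_\tau(a)g_\tau(b)\big]d\tau=-\gamma^2ab\,\Xi.$$

This solution is locally bounded, so it is a weak solution by Section III A.

The remaining freedom is a zero mode of degree $3\gamma$. Its non-split part must be a multiple of $a^2b-ab^2$. This is excluded because $C_4$ is symmetric under $y\leftrightarrow y'$, by permutation and reflection invariance. Substitution in (4.9) gives (4.6).

*Proof of (c).* Take $\sigma=3\gamma$ in (4.7). The terms $T_{\gamma+2}C^{(2\gamma-2)}$ and $J_4^{(2\gamma)}$ vanish unless $\gamma=1$, and then they are split. Thus

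$$\mathcal MC^{(3\gamma)}=-T_\gamma(k\,ab)-T_2C^{(3\gamma-2)}+\text{split}, \tag{4.10}$$

where $C^{(3\gamma-2)}$ is split because $3\gamma-2<2\gamma$.

Classify the right side by its separate degrees in $y$ and $y'$. Its parts of degree zero in $y'$ do not depend on $y'$. Its part of degrees $(\gamma,\gamma)$ and harmonics $(2,2)$ is $-\gamma^2k\,ab\,\Xi$. The term with $T_2$ does not contribute to this part, since $C^{(\gamma)}$ is isotropic.

Suppose that $C^{(3\gamma)}$ is a finite sum of products at some $R$. The functions of $y$ obtained by fixing $y'$ in it, or in any of its dilates, span a finite-dimensional dilation-invariant space. The same is true with $y$ and $y'$ exchanged. The factors can therefore be chosen continuous and homogeneous.

Let $u^{(s,s')}$ be the part of $C^{(3\gamma)}$ of degrees $(s,s')$. By continuity, $u^{(3\gamma,0)}$ does not depend on $y'$. The part of (4.10) of degrees $(2\gamma,0)$ then shows that $M_2$, acting on the variable $y'$ of $u^{(2\gamma,\gamma)}$, gives a function independent of $y'$. Since $p_2(\gamma)\ne0$, the function $u^{(2\gamma,\gamma)}$ has no second harmonic in $y'$. Likewise $u^{(\gamma,2\gamma)}$ has none in $y$.

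Only these two terms contribute to degrees $(\gamma,\gamma)$ on the left of (4.10). Projection on the harmonics $(2,2)$ therefore gives $k\,\Xi=0$ for all directions.

It remains to check that $\Xi$ does not vanish for all directions. If it did at one $R$, it would at every $R\ne0$, by isotropy and scaling. Take $\hat y=\hat y'$ not parallel to $R$. The positive function $t\mapsto\hat y\cdot D(R+t\hat y)\hat y$ would then be affine on the whole line, and hence constant. But it grows as $|t|^\xi$. So $k=0$, which proves (c). ∎

### D. Consequences for the proposed tests

If the one-pair expansion could be substituted for both pairs, as in Section IV C of Ref. [2], every term of $C_4$ would be a finite sum of products. Statements (a) and (c) exclude this for all $d$ and $\xi$, at arbitrarily small $R$. For $\xi>1$, the non-factorizable term is the leading contribution to $W$ that depends jointly on both directions.

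Lebedev and L'vov also proposed the absence of terms depending on only one direction as a signature of conformal symmetry. (See Ref. [19] for general arguments about this symmetry.) Equation (4.6) determines these terms exactly. Where $K>0$, let $\mu=-|R|K'/K$ be the local intermittency exponent. For $d=3$ and the Richardson value $\xi=4/3$ we have $p_2(2\gamma)=-46/9$, and the one-direction term in $\mathcal K/K$ is

$$-\frac{4\mu}{23}\Big(\frac r{|R|}\Big)^{2/3}\,\frac{3(\hat y\cdot\hat R)^2-1}{2}. \tag{4.11}$$

For every $\xi>1$, the test can thus be passed only where $K'=0$. The expansion at large $d$ gives $\mu\simeq4\xi/d$ in the inertial range [7], but we do not prove here that $\mu\ne0$.

## Conclusion

In Kraichnan's model, products of the scalar at nearby points have complete expansions over local fields with a discrete set of exponents. The expansions hold jointly for any number of clusters, and they close under further fusion. Distant clusters cannot be fused independently to all orders. For two pairs and $\xi>1$, the whole first correction is fixed by the dissipation correlation function. In particular, (4.11) allows $\mu$ to be read from the angular dependence at a single separation.

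The results concern simultaneous correlation functions after the limit $\kappa\to0$, so they do not describe gradients at the diffusive scale. The series are asymptotic, and their convergence is not asserted. We have not computed $\Sigma_n$ for $n>2$, and a given state need not excite every allowed exponent. The mechanism behind the failure of factorization relies on the strain being white in time, so Theorem 3(c) should not be extrapolated to the Navier–Stokes equation.
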